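\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\dfn}[1]{\emph{#1}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Compact manifolds with a semi-calibrated $\Gtwo$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study closed $3$-forms in dimension seven whose values lie either in the
$\Gtwo$ orbit or in a hypersurface orbit on its boundary. We prove that every
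compact spin $7$-manifold carries such a form, in every cohomology class and
every homotopy class, which defines a calibrated $\Gtwo$-structure outside
finitely many copies of $S^1\times S^2$. This applies in particular to $S^7$ and
to all nilmanifolds. We also give a necessary and sufficient homological
condition for a degeneration of this kind to be removable by a small
perturbation. As a consequence, calibrated $\Gtwo$-structures are never dense
among these forms.
\end{abstract}

\vskip5pt{\small\textbf{MSC classification}: Primary 53C38;
Secondary 53C10, 57R30}\vskip0.5pt
\vskip4pt{\small\textbf{Key words}: calibrated $\Gtwo$ forms, $h$-principle,
foliations, Fueter operator}\vskip10pt

\section{Introduction}
A $\Gtwo$-structure on a $7$-manifold is given by a $3$-form $\varphi$ that takes
values in a certain open orbit of $\GL(7,\R)$, and it exists precisely when the
manifold is orientable and spin. The structure is \dfn{calibrated} if $\varphi$
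is closed. Compact manifolds with holonomy $\Gtwo$ are obtained by deforming
calibrated structures \cite{Joyce}, so one would like to know which compact
manifolds admit one.

Many examples come from Lie groups. Fern\'andez found a calibrated
$\Gtwo$-structure on a non-toral nilmanifold \cite{Fernandez}, and Conti and
Fern\'andez proved that exactly twelve nilpotent Lie algebras carry one
\cite{ContiFernandez}. Their obstructions concern invariant forms. For arbitrary
forms, no obstruction is known beyond the spin condition
(\cite{FinoRaffero,Kennon}), and even the case of $S^7$ is open
\cite{FinoFowdar}.

Several neighbouring problems are governed by an $h$-principle. This is so for
calibrated structures on open manifolds \cite{Gromov}, for cocalibrated
structures \cite{CrowleyNordstrom}, and for closed forms of the split type
$\widetilde{\mathrm G}_2$ (\cite{Le,Mayther}). Convex integration does not extend
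to calibrated structures on compact manifolds, because the $\Gtwo$ forms that
have a given restriction to a hyperplane, and induce a given orientation, make up
a proper convex set (see \cite{Donaldson:Boundary}).

\smallskip
In this paper we allow the mildest degeneration available. The forms of type
$\Gtwo$ and those of split type are separated by an orbit of codimension one,
whose elements we call \dfn{semi-definite}. A closed $3$-form is
\dfn{semi-calibrated} if at each point it is either of type $\Gtwo$ or
semi-definite. Such a form is smooth and multisymplectic everywhere, and it is
related to a calibrated structure in the way a confoliation is related to a
contact structure \cite{EliashbergThurston}. We prove that
\emph{every compact spin $7$-manifold has a semi-calibrated form, in every
cohomology class and every homotopy class, which is of type $\Gtwo$ outside
finitely many copies of $S^1\times S^2$} (Theorem~\ref{thm:main}). In particular,
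an obstruction to calibrated structures can only exist if it is sensitive to this
degeneration in codimension four. Existence theorems with prescribed
singularities are known for symplectic forms \cite{Cannas,EliashbergMurphy}; our
method is different.

This falls short of a calibrated structure on $S^7$, and that question remains
open. Indeed, our second result shows that the remaining gap is not a matter of
perturbation. If a semi-calibrated form degenerates, in a nondegenerate way,
along compact $3$-manifolds $L_1,\dotsc,L_m$, then it is a limit of calibrated
forms if and only if the classes $[L_j]$ lie in an open half-space of
$H_3(M,\R)$ (Proposition~\ref{prop:obstruction}). The proof uses the Fueter
operator of \cite{McLean} and an energy identity of the type found in \cite{HNS};
the criterion is analogous to Sullivan's criterion for taut foliations
\cite{Sullivan}.

The construction rests on the link between $\Gtwo$ forms and spacelike maps from
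a $3$-manifold into $\Lambda^2\R^4$, which appears in the work of Baraglia
\cite{Baraglia} and Donaldson \cite{Donaldson:Adiabatic} on coassociative
fibrations. We use such maps on the leaves of a three-dimensional foliation whose
holonomy contracts the transverse directions. A variant of Wilson's plug
\cite{Wilson} then yields a closed semi-definite form on $\R^7$, standard outside
a compact set, for which an open set of leaves is trapped. These leaves can absorb
a region where the form is of split type (Proposition~\ref{prop:filling}).

The final ingredient is Mayther's $h$-principle for closed forms of split type
\cite{Mayther}. We start from such a form, concentrate its failure to be of type
$\Gtwo$ in many small disjoint boxes, and insert one plug in each box.

\section{Semi-calibrated $\Gtwo$-structures and obstructions}
\label{sec:obstructions}
In this section we describe the boundary of the $\Gtwo$ orbit, and we determine
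when a semi-calibrated form can be perturbed to a calibrated one. Compact
manifolds are assumed to be connected and without boundary.

Write $\R^7=W\oplus V$, with coordinates $p_0,\dotsc,p_3$ on $W$ and
$y_1,y_2,y_3$ on $V$, and let $v_i=\partial/\partial y_i$. Set
\begin{gather*}
\omega_1=-dp_{01}-dp_{23},\quad \omega_2=-dp_{02}-dp_{31},\quad
\omega_3=-dp_{03}-dp_{12},\\
\nu=dy_{123},\qquad \varphi_\lambda=\lambda\nu+\sum_i dy_i\wedge\omega_i,
\end{gather*}
where $dp_{01}=dp_0\wedge dp_1$ and so on. The group $\SO(4)$ acts on $W$ and on
$V\cong\Lambda^2_+W^*$, and it fixes every $\varphi_\lambda$. For $x=w+v$ one
finds
\begin{equation}
\label{eqn:bilinear}
(x\hook\varphi_\lambda)\wedge(x\hook\varphi_\lambda)\wedge\varphi_\lambda
=6\bigl(|w|^2+\lambda|v|^2\bigr)\,\nu\wedge dp_{0123}.
\end{equation}
Thus $\varphi_\lambda$ is of type $\Gtwo$ for $\lambda>0$, and of split type for
$\lambda<0$ (see \cite{Bryant}). A $3$-form is \dfn{semi-definite} if it is
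linearly equivalent to $\varphi_0$. It then determines a $3$-plane $V$, namely
the kernel of the quadratic form \eqref{eqn:bilinear}. We orient $V$ so that
adding a positive multiple of $\nu$ gives type $\Gtwo$. For a $3$-form $\sigma$,
we write $\sigma(V)$ for its value on a positive orthonormal basis of $V$.

Let $I_1,I_2,I_3$ be the quaternionic structure on $W$ with
$\omega_i=-\langle I_i\cdot,\cdot\rangle$. For a linear map $B\colon V\to W$, put
$D(B)=\sum_i I_iBv_i$. Expanding $|D(B)|^2$ gives
\begin{equation}
\label{eqn:graph}
\varphi_\lambda(v_1+Bv_1,v_2+Bv_2,v_3+Bv_3)
=\lambda+\tfrac12|B|^2-\tfrac12|D(B)|^2 .
\end{equation}

\begin{lemma}
\label{lemma:normalform}
Let $\lie{m}$ be an $\SO(4)$-invariant complement in $\lie{gl}(7,\R)$ of the
stabilizer of $\varphi_0$. Then $(m,\lambda)\mapsto(e^m)^*\varphi_\lambda$ is an
equivariant diffeomorphism from a neighbourhood of zero in $\lie{m}\times\R$ onto
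a neighbourhood of $\varphi_0$. The resulting function $\lambda$ satisfies
\begin{equation}
\label{eqn:lambda}
\lambda(\varphi_0+\sigma)=\sigma(V)+O(|\sigma|^2).
\end{equation}
\end{lemma}
\begin{proof}
By the inverse function theorem, it suffices to show that the tangent space to
the orbit of $\varphi_0$ is the hyperplane $\sigma(V)=0$. It lies in this
hyperplane because $v_i\hook v_j\hook\varphi_0=0$. Conversely, linear maps
$W\to V$ produce the forms $\sum a_i\wedge\omega_i$ with $a_i\in W^*$, which fill
$\Lambda^3W^*$. Endomorphisms of $V$ produce $V^*\otimes\Lambda^2_+W^*$, and
traceless symmetric endomorphisms of $W$ produce $V^*\otimes\Lambda^2_-W^*$.
Lastly, maps $B\colon V\to W$ act through the polarization of the quadratic form
$\frac12|B|^2-\frac12|D(B)|^2$. Since $DD^*=3$, this form is nondegenerate, and
we obtain all of $\Lambda^2V^*\otimes W^*$.
\end{proof}

The same holds near any semi-definite form, uniformly on compact families. By
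\eqref{eqn:bilinear}, the determinant of the associated quadratic form is
proportional to $\lambda^3$, so $\lambda$ is well defined up to a positive factor.

\begin{remark}
Let $\psi$ be a $3$-form on a $7$-dimensional space $E$, and let $V$ be a
$3$-plane with $v\hook v'\hook\psi=0$ for $v,v'\in V$. Suppose that
$v\mapsto v\hook\psi$ maps $V$ onto a $3$-dimensional subspace of
$\Lambda^2(E/V)^*$ on which the wedge product is definite. Then $\psi$ is
semi-definite, with kernel $V$. Indeed, in suitable coordinates
$\psi=\varphi_0+\sum a_i\wedge\omega_i$ with $a_i\in W^*$, and we may replace
$dy_i$ by $dy_i+a_i$.
\end{remark}

A closed $3$-form $\varphi$ on a $7$-manifold is \dfn{semi-calibrated} if it is of
type $\Gtwo$ or semi-definite at each point. We call it \dfn{regular} if the
points where it is semi-definite form a finite disjoint union of compact
$3$-manifolds $L_j$, with
\[TL_j=V,\qquad \lambda\geq c\,\operatorname{dist}(\cdot,L_j)^2 \text{ near } L_j\]
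for some $c>0$. The $L_j$ are oriented by $V$, and $\varphi$ restricts to zero on
them; we call them the \dfn{null leaves} of $\varphi$.

\begin{proposition}
\label{prop:obstruction}
Let $\varphi$ be a regular semi-calibrated form on a compact manifold $M$, with
null leaves $L_1,\dotsc,L_m$. The following conditions are equivalent:
\begin{enumerate}
\item $\varphi$ is a $C^\infty$ limit of calibrated $\Gtwo$ forms;
\item $\varphi$ is a $C^3$ limit of calibrated $\Gtwo$ forms;
\item some class in $H^3(M,\R)$ is positive on every $L_j$.
\end{enumerate}
Moreover, if $L_j$ is zero in $H_3(M,\R)$, then every semi-calibrated form
sufficiently $C^3$-close to $\varphi$ is semi-definite along a submanifold
isotopic to $L_j$.
\end{proposition}
\begin{proof}
Assume (3), and represent the class by a closed form $\sigma$. After adding exact
forms supported near the $L_j$, we may assume that $\sigma$ restricts to a
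positive volume form on each of them. Then $\varphi+t\sigma$ is of type $\Gtwo$
for small $t>0$. Near the leaves this holds because $\lambda$ increases in the
direction $\sigma$, and elsewhere it holds by openness. Thus (3) implies (1),
which implies (2).

Now fix a null leaf $L$. At each of its points, the complements $W$ of $V$ on
which $\varphi$ vanishes form an affine space, so we can choose one smoothly. We
also choose a metric on $W$ for which the forms $v\hook\varphi$ are self-dual.
This gives an $\SO(4)$-structure along $L$ in which $\varphi=\varphi_0$, and we
extend it to a small tubular neighbourhood. By Lemma~\ref{lemma:normalform},
every $3$-form $\varphi'$ close to $\varphi$ determines on this neighbourhood a
function $\lambda'$ and an $\SO(4)$-structure $W'\oplus V'$ in which
$\varphi'=\varphi_{\lambda'}$. Both depend smoothly on the pointwise value of
$\varphi'$.

A $C^1$-small section $s$ of $W|_L$ defines a submanifold $L_s$, whose tangent
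planes are graphs of maps $B\colon V'\to W'$. Identifying $W'|_{L_s}$ with $W|_L$,
we obtain a first order operator $\mathcal{D}(\varphi',s)=D(B)$, with
$\mathcal{D}(\varphi,0)=0$. By \eqref{eqn:graph},
\begin{equation}
\label{eqn:energy}
\int_{L_s}\varphi'=\int_{L_s}\Bigl(\lambda'+\tfrac12|B|^2
-\tfrac12|\mathcal{D}(\varphi',s)|^2\Bigr)\,\nu',
\end{equation}
where $\nu'$ is the volume form induced from $V'$.

The linearization of $\mathcal{D}$ in $s$ at $(\varphi,0)$ is
$\sum I_i\nabla_{v_i}$ plus a term of order zero. It has the symbol of a
self-adjoint Dirac operator, so it is elliptic of index zero. If $s$ is in its
kernel, then $\mathcal{D}(\varphi,ts)=O(t^2)$. Stokes' theorem, regularity and
\eqref{eqn:energy} give
\[0=\int_L\varphi=\int_{L_{ts}}\varphi\geq c'\,t^2\int_L|s|^2-O(t^4),\qquad c'>0,\]
so $s=0$. Hence the linearization is an isomorphism $C^{1,1/2}\to C^{0,1/2}$. By
the implicit function theorem, for each $\varphi'$ sufficiently $C^3$-close to
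$\varphi$ there is a small $s$ with $\mathcal{D}(\varphi',s)=0$. If $\varphi'$ is
closed, we conclude that
\[\int_L\varphi'=\int_{L_s}\bigl(\lambda'+\tfrac12|B|^2\bigr)\,\nu'.\]
When $\varphi'$ is calibrated the right hand side is positive, so (2) implies (3).
When $\varphi'$ is semi-calibrated and $[L]=0$, we have $\lambda'\geq0$ and the
integral vanishes; therefore $\lambda'=0$ on $L_s$.
\end{proof}

\section{Flat case}
\label{sec:flat}
In this section we modify the constant form $\varphi_0$ on a compact subset of
$\R^7$, and we use the modified form to solve a boundary value problem.

Let $Y$ be an oriented $5$-manifold with a nowhere vanishing vector field $X$,
and let $Q=TY/\langle X\rangle$. A metric $g$ on $Q$ is a symmetric tensor on $Y$
with kernel $\langle X\rangle$, and $\Lie_Xg$ is again a symmetric form on $Q$. We
say that $g$ is \dfn{contracting} if the sum of any two of the four eigenvalues
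of $\Lie_Xg$, relative to $g$, is negative. Let $Z\to Y$ be the $S^2$-bundle of
self-dual $2$-forms on $Q$ of norm $\sqrt2$, and let $u$ be the tautological
$2$-form on $Z$.

\begin{lemma}
\label{lemma:twistor}
If $g$ is contracting, then $du$ is semi-definite, and its kernel $V$ is the
preimage in $TZ$ of $\langle X\rangle$.
\end{lemma}
\begin{proof}
Take local coordinates $(p,t)$ on $Y$ with $X=\partial_t$. Then $u$ only involves
the differentials $dp_a$. Hence $v\hook v'\hook du=0$ for $v,v'$ tangent to a
level set of $p$, and $v\hook du$ is the derivative along $v$ of $u$, regarded as
a map from this level set to $\Lambda^2(\R^4)^*$.

Fix a point $\omega$ of $Z$. The derivatives along the sphere span the orthogonal
complement of $\omega$ in $\Lambda^2_+$. For the remaining direction, choose a
$g$-orthonormal coframe $e^a(t)$ such that $\dot e^a=\mu_ae^a$ at the given point;
the eigenvalues of $\Lie_Xg$ are $2\mu_a$. Write
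$\omega=\sum c_i(e^{0i}+e^{jk})$, with $(i,j,k)$ cyclic, and keep the $c_i$
constant. Then
\[\dot\omega=\sum_i c_i\bigl((\mu_0+\mu_i)e^{0i}+(\mu_j+\mu_k)e^{jk}\bigr).\]
The self-dual part of $\dot\omega$ is a multiple of $\omega$, so $\dot\omega$ is
wedge-orthogonal to the derivatives along the sphere. Moreover
\[\dot\omega\wedge\dot\omega=2\sum_i c_i^2(\mu_0+\mu_i)(\mu_j+\mu_k)\,e^{0123}>0.\]
The remark after Lemma~\ref{lemma:normalform} now applies.
\end{proof}

The basic example is $Y=\R^4\times\R$, with $X=-\partial_z$ and
$g=e^{Kz}|dp|^2$ for a constant $K>0$. Here $Z=\R^4\times(\R^3\setminus\{0\})$,
with $|y|=e^{Kz}$, $u=\sum y_i\omega_i$ and $du=\varphi_0$.

We now change the flow on $Y$ so as to create a sink and a saddle. Choose a
function $\zeta(x,z)$ on $D^3\times\R$, equal to $z$ outside a compact subset of
the interior, which has exactly two critical points, nondegenerate and of index
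$0$ and $1$. Choose a vector field $\xi$, equal to $-\partial_z$ outside a compact
subset of the interior, with $\xi\zeta<0$ away from the critical points. In Morse
coordinates $q_0,\dotsc,q_3$ at the two critical points, where
$\zeta=\mathrm{const}\pm q_0^2+q_1^2+q_2^2+q_3^2$, we require
\[\xi=\sum_a\mu_aq_a\frac{\partial}{\partial q_a},\qquad
\mu=(-1,-1,-1,-1)\quad\text{or}\quad\mu=(\tfrac12,-1,-1,-1),\]
respectively. Embed $S^1\times D^3$ in $\R^4$, with angular coordinate $\theta$.
Let $f\geq0$ be a compactly supported function on the interior of $D^3\times\R$,
equal to $1$ on the support of $\xi+\partial_z$, and set
\[X=\xi+f\,\partial_\theta .\]
Extend $X$ to $Y$ by $-\partial_z$, and $\zeta$ by $z$. After a translation, we may
assume that all these changes take place in $\{z<0\}$.

The field $X$ vanishes nowhere. It has two closed orbits, and $X\zeta<0$ on their
complement. The orbit over the minimum of $\zeta$ is attracting, so its basin is
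open. Going backwards, an orbit in the basin other than the sink either converges
to the saddle, which happens only on a set of measure zero, or it reaches
$\{z\geq0\}$. Translating and rescaling $\R^4$, we can therefore assume that
\begin{equation}
\label{eqn:basin}
\{|p|\leq2,\ z\geq0\}\text{ is contained in the basin of the sink.}
\end{equation}

\begin{lemma}
\label{lemma:plug}
For large $K$ there is a contracting metric on $Q$, equal to $e^{Kz}|dp|^2$
outside a compact subset of $\{z<0\}$, and a bundle isomorphism
$Z\cong Y\times S^2$ which is the standard one outside such a subset. Thus $du$
extends to a closed semi-definite form $\psi$ on $\R^4\times\R^3$, equal to
$\varphi_0$ outside a compact subset of $\{0<|y|<1\}$. Moreover, $\psi$ is
homotopic to $\varphi_0$ through semi-definite forms, not necessarily closed,
that have the same property.
\end{lemma}
\begin{proof}
Near the closed orbits, the forms $e^a=dq_a-\mu_aq_a\,d\theta$ annihilate $X$ and
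satisfy $\Lie_Xe^a=\mu_ae^a$, so $\sum(e^a)^2$ is contracting. Extend this to a
metric $g_1$ on $Q$ that equals $|dp|^2$ outside a compact subset of $\{z<0\}$,
and put $g=e^{K\zeta}g_1$. Then
\[\Lie_Xg=e^{K\zeta}\bigl(K(X\zeta)\,g_1+\Lie_Xg_1\bigr).\]
Near the closed orbits, and outside the compact set, $g$ is contracting for every
$K>0$. On the remaining region $X\zeta$ is bounded away from zero, so $g$ is
contracting everywhere for large $K$.

Deform $\xi$ linearly to $-\partial_z$, and then $f$ to zero. This is a compactly
supported homotopy $X_t$ of nowhere vanishing fields from $X$ to $-\partial_z$. We
cover it with metrics on $Q_t=TY/\langle X_t\rangle$, and obtain the required
trivialization of $Z$.

For the last statement, let $V_t$ be the preimage of $\langle X_t\rangle$ in the
tangent bundle of the corresponding sphere bundle. Choose a complement of $V_t$
and a lift of $X_t$, both standard outside a compact set. Define an isomorphism
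$V_t\to\Lambda^2_+Q_t^*$ as the tautological one along the spheres, sending the
lift of $X_t$ to $-Ku$. These data determine a semi-definite form, which is
$\varphi_0$ at the end of the homotopy. At the beginning, it is joined to $du$ by
restoring the positive coefficient of $-u$, the anti-self-dual part of
$\dot\omega$, and the component in $\Lambda^3Q^*$. The remark after
Lemma~\ref{lemma:normalform} applies throughout.
\end{proof}

Fix $\psi$ as in the lemma, and choose $R\geq4$ so that it equals $\varphi_0$
outside a compact subset of the interior of $\Omega_1$, where
\[\Omega_1=\{|p|\leq R-2,\ |y|\leq1\},\qquad \Omega=\{|p|\leq R,\ |y|\leq3\}.\]
Let $V_\psi$ be the kernel of $\psi$. It is tangent to a foliation with two
compact leaves $L_\pm\cong S^1\times S^2$, lying over the closed orbits of $X$.

Let $A$ be the pullback to $Z=Y\times S^2$ of the area form of $S^2$. For a
function $F$ on $Y$ the form $dF\wedge A$ is closed, and
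\begin{equation}
\label{eqn:flux}
(dF\wedge A)(V_\psi)=-h\,XF
\end{equation}
for a positive function $h$ that does not depend on $F$. Indeed, $dF$ vanishes on
the spheres and $A$ does not, so $h$ has no zeroes; its sign can be read off where
$\psi=\varphi_0$. We say that $F$ is \dfn{admissible} if on each compact set
$-XF\geq c\,|dF|^2$ for some $c>0$. Sums and positive multiples of admissible
functions are admissible. One example is
\[F_1=\tfrac13e^{3K\zeta}.\]
Outside a compact subset of $\Omega_1\cap\{y\neq0\}$ we have $dF_1\wedge A=\nu$.
In addition, $-XF_1$ is positive away from the closed orbits, and it is comparable
to $|q|^2$ near them.

\begin{lemma}
\label{lemma:gain}
There is an admissible function $F_2$, whose pullback to $Z$ has compact support
in the interior of $\Omega$, such that $XF_2<0$ on
$P=\{|p|\leq2,\ 1\leq|y|\leq2\}$.
\end{lemma}
\begin{proof}
Near the sink, take $F_0=\chi(|q|^2)$, where $\chi$ is nondecreasing, equal to
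$-1$ near $0$, and equal to $0$ beyond a small positive value. Extend $F_0$ by
zero. Since $-XF_0=2|q|^2\chi'$ and $|dF_0|^2$ is comparable to $|q|^2\chi'^2$,
this function is admissible.

By \eqref{eqn:basin}, the forward orbit of the projection of any point of $P$
reaches the set $\{XF_0<0\}$, at some time $T$. Until then it stays under the
interior of $\Omega$. Let $\Psi$ be the time $T$ flow of $\rho X$, where
$\rho\geq0$ is a cut-off function supported under the interior of $\Omega$ and
equal to $1$ along this piece of orbit. Then $\Psi_*X$ is a positive multiple of
$X$. Hence $F_0\circ\Psi$ is admissible, it has the required support, and it is
strictly decreasing along $X$ near the chosen point. As $P$ is compact, a finite
sum of such functions will do.
\end{proof}

\begin{proposition}
\label{prop:filling}
Given $C,\eta>0$, there are $\delta_0,C'>0$ with the following property. Let
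$\sigma$ be a closed $3$-form on $\Omega$ such that $|\sigma|\leq C$ and
\[\sigma(V)\geq\eta\quad\text{outside}\quad B=\{|p|\leq2,\ |y|\leq1\}.\]
Then there is a closed $3$-form $\tilde\sigma$, with $|\tilde\sigma|\leq C'$ and
$\tilde\sigma=\sigma$ near $\partial\Omega$, such that for $0<\delta<\delta_0$ the
form $\psi+\delta\tilde\sigma$ is regular semi-calibrated, with null leaves
$L_\pm$.
\end{proposition}
\begin{proof}
Put $\sigma'=\sigma-\frac\eta2\nu$, so that $\sigma'(V)\geq0$ outside $B$. We first
clear $\sigma'$ out of $\Omega_1$. Fix a smooth map
\[\Phi(p,y)=\bigl(p,\,t(p,|y|)\,y\bigr),\]
where $t$ takes values in $[0,1]$, is nondecreasing in $|y|$, vanishes near
$\Omega_1$, and equals $1$ if $|y|\geq2$ or $|p|\geq R-1$. By the Poincar\'e lemma,
the restriction of $\sigma'$ to $\{y=0\}$ is $d\gamma$ for a $2$-form $\gamma$ in
the variables $p$, bounded in terms of $C$ and $\eta$. Let $\chi$ be a fixed
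function with compact support in the interior of $\Omega$, equal to $1$ on
$\Omega_1$, and set
\[\sigma_\flat=\Phi^*\sigma'-d(\chi\gamma).\]
This form is closed, it vanishes on $\Omega_1$, and it equals $\sigma'$ near
$\partial\Omega$. The term $d(\chi\gamma)$ vanishes on $V$, and $\Phi$ maps each
slice $\{p=\mathrm{const}\}$ to itself with nonnegative Jacobian. Consequently
$\sigma_\flat(V)\geq0$ outside the set $P$ of Lemma~\ref{lemma:gain}, and
$|\sigma_\flat|$ is bounded in terms of $C$ and $\eta$.

By \eqref{eqn:flux} there is $k>0$, depending only on $C$ and $\eta$, such that
$(\sigma_\flat+k\,dF_2\wedge A)(V)\geq0$ on $P$. Define
\[\tilde\sigma=\sigma_\flat+dF\wedge A,\qquad F=\tfrac\eta2F_1+kF_2 .\]
This form is smooth across $\{y=0\}$, where $dF\wedge A=\frac\eta2\nu$, and it
equals $\sigma$ near $\partial\Omega$.

Outside a compact subset $T$ of $\Omega_1\cap\{y\neq0\}$ we have $\psi=\varphi_0$
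and $\tilde\sigma(V)\geq\eta/2$. There $\psi+\delta\tilde\sigma$ is of type
$\Gtwo$ for small $\delta$, by \eqref{eqn:lambda}. On $T$ we have
$\tilde\sigma=dF\wedge A$ with $F$ admissible, so
$|\tilde\sigma|^2\leq C_1\tilde\sigma(V_\psi)$ for a constant $C_1$. Thus
\eqref{eqn:lambda} gives, for small $\delta$,
\[\lambda(\psi+\delta\tilde\sigma)\geq\delta\,\tilde\sigma(V_\psi)
-C_2\delta^2|\tilde\sigma|^2\geq\tfrac\delta2\,\tilde\sigma(V_\psi)
\geq-\tfrac{\delta\eta}4\,h\,XF_1 .\]
The last expression is positive away from $L_\pm$, and comparable to the squared
distance near them. Finally, a monotone function is constant on a closed orbit, so
$XF=0$ there, and $dF=0$ there by admissibility. Hence
$\psi+\delta\tilde\sigma=\psi$ at the points of $L_\pm$, and these are null
leaves.
\end{proof}

\section{Compact case}
\label{sec:compact}
In this section we prove the existence theorem. We shall use the following result
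of Mayther; the existence of closed forms of split type, without control on the
cohomology class, is due to L\^e \cite{Le}.

\begin{theorem}[\cite{Mayther}]
\label{thm:Mayther}
Let $M$ be a $7$-manifold and $\alpha\in H^3(M,\R)$. Every $3$-form of split type
on $M$ is homotopic, through forms of split type, to a closed form in the class
$\alpha$.
\end{theorem}

An $\SO(4)$-structure on $M$ determines a splitting $TM=W\oplus V$, a metric, and
global forms modelled on the $\varphi_\lambda$. Every $\Gtwo$-structure on a
compact $7$-manifold reduces to $\SU(2)\subset\SO(4)$ \cite{FKMS}. On the other
hand, $\SO(4)$ is a maximal compact subgroup of the stabilizer of $\varphi_{-1}$,
so every homotopy of forms of split type is covered by a homotopy of
$\SO(4)$-structures. Applying Theorem~\ref{thm:Mayther} with $\alpha=0$, we obtain
the following statement.

\begin{lemma}
\label{lemma:split}
Every $\Gtwo$-structure on a compact $7$-manifold is homotopic to the form
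modelled on $\varphi_1$ of an $\SO(4)$-structure for which the form $a$ modelled on
$\varphi_{-1}$ is exact.\qed
\end{lemma}

We say that two $3$-forms are \dfn{homotopic} if they are joined by a path of
$3$-forms, not necessarily closed, that are of type $\Gtwo$ or semi-definite at
each point. The Riemannian volume form of a $\Gtwo$ form extends continuously by
zero to semi-definite forms, so a semi-calibrated form on a compact manifold has a
finite volume.

\begin{theorem}
\label{thm:main}
Let $M$ be a compact $7$-manifold with a $\Gtwo$-structure, and let
$\alpha\in H^3(M,\R)$. Then $\alpha$ contains a regular semi-calibrated form
homotopic to the given structure. Its null leaves are diffeomorphic to
$S^1\times S^2$, and each of them is contained in a ball. The form can be chosen
to have arbitrarily large volume.
\end{theorem}
\begin{proof}
We first take $\alpha=0$. Let $a$ be as in Lemma~\ref{lemma:split}. Given
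$L>1$ and $\varepsilon>0$, a point $x\in M$ and an adapted frame at $x$, consider
the chart
\[(p,y)\mapsto\exp_x(\varepsilon Lp+\varepsilon y),\]
and write $D_x(r,s)=\{|p|\leq r,\ |y|\leq s\}$. Put $\delta=L^{-2}$. For fixed $L$
and $\varepsilon\to0$, the following hold uniformly in $x$ and on bounded sets of
coordinates:
\begin{enumerate}
\item[(i)] $\varepsilon^{-3}L^{-2}a=\varphi_0-\delta\nu+o(1)$;
\item[(ii)] the transition map between two overlapping charts is $o(1)$-close in
$C^1$ to a Euclidean motion whose linear part lies in $\SO(4)$.
\end{enumerate}
Indeed, before rescaling the errors are $O(\varepsilon L)$, and the rescaling
multiplies them by at most a fixed power of $L$. The constants $N,c,C$ below do
not depend on $L$. We shall choose $L$ large in terms of them, and then
$\varepsilon$ small in terms of $L$.

Take a maximal family of points $x_j$ for which the boxes $D_j(\frac14,\frac14)$
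are disjoint. By (ii), the boxes $D_j(1,1)$ cover $M$. By (ii) and a comparison of
volumes, each $D_j(R,3)$ meets at most $N$ of the other boxes $D_k(R,3)$, where $N$
depends only on $R$.

Set $c=1/(15N+15)$. We choose successively points
\[y_j\in\{(15ci,0,0): i=0,\dotsc,N\}\]
so that the \dfn{cores}
\[C_j=\{|p|\leq R,\ |y-y_j|\leq3c\}\subset D_j(R,3)\]
are pairwise disjoint. This is possible. By (ii), another core projects in the
$j$-th chart into a ball of radius $3c+o(1)$ in the variable $y$, so it excludes
at most one of the $N+1$ candidates. Let
$B_j=\{|p|\leq2,\ |y-y_j|\leq c\}\subset C_j$.

Next, we move the region where $a$ is not of type $\Gtwo$ into the sets $B_j$. Fix
a function $b(p)\geq0$, supported in $\{|p|<2\}$ and equal to $1$ for $|p|\leq1$.
For each of the $N+1$ possible values of $y_j$, fix a function $h_j(y)$ with
compact support in $\{|y|<3\}$ and integral zero, such that, outside the ball
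$\{|y-y_j|<c\}$,
\[h_j\geq0,\qquad h_j\geq3\ \text{ for }|y|\leq1 .\]
Write $h_j\nu=d\beta_j$, with $\beta_j$ a $2$-form in the variables $y$ supported in
$\{|y|<3\}$. The form $\kappa_j=b\beta_j$ extends by zero to $M$, and
$d\kappa_j(V)=bh_j$ in the $j$-th chart. Consider the exact form
\[a'=a+\varepsilon^3\sum_jd\kappa_j .\]
On $D_j(R,3)$ we can write
\[\varepsilon^{-3}L^{-2}a'=\varphi_0+\delta\sigma_j,\qquad
\sigma_j=-\nu+\sum_kd\kappa_k+o(1),\]
where $\sigma_j$ is closed and the sum has at most $N+1$ nonzero terms. Hence
$|\sigma_j|\leq C$ for a constant $C$. At a point outside all the $B_k$, each term
of the sum contributes at least $-o(1)$ to $\sigma_j(V)$, and one of them
contributes at least $3-o(1)$. So $\sigma_j(V)\geq1$ there. By
\eqref{eqn:lambda}, $a'$ is of type $\Gtwo$ outside $\bigcup B_k$ if $\delta$ is
small.

Now substitute $y=y_j+cy'$ in the core $C_j$. This identifies $C_j$ with $\Omega$
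and $B_j$ with $B$, and no other $B_k$ meets $C_j$. In the new coordinates
\[c^{-1}\varepsilon^{-3}L^{-2}a'=\varphi_0+\delta\sigma,\qquad |\sigma|\leq C/c,
\qquad \sigma(V)\geq c^2\text{ outside }B.\]
Thus Proposition~\ref{prop:filling} applies, with constants independent of $j$ and
$L$. For small $\delta$ we replace $\varphi_0+\delta\sigma$ by
$\psi+\delta\tilde\sigma$ in every core. The result is a regular semi-calibrated
form $\varphi$, with two null leaves in each core. It differs from $a'$ by closed
forms with compact support in balls, so it is exact.

We check the homotopy class. Let $a_0$ be the semi-definite form modelled on
$\varphi_0$ of our $\SO(4)$-structure; it is homotopic to the given
$\Gtwo$-structure. In the coordinates of each core, the normalized form $a_0$ is
$o(1)$-close to $\varphi_0$. By Lemma~\ref{lemma:normalform}, we can deform it
slightly, through semi-definite forms, to equal $\varphi_0$ on $\Omega_1$, and then
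replace $\varphi_0$ by $\psi$. By Lemma~\ref{lemma:plug}, we obtain a semi-definite
form $\tilde\psi$ homotopic to $a_0$. After normalization, $\varphi-\tilde\psi$ is
$O(\delta)$ in every chart, and the values of $\tilde\psi$ lie in a fixed compact
family. Choose a $3$-form $\mu$, uniformly bounded in the charts, which takes the
value $1$ on the kernel of $\tilde\psi$. For a fixed small $t>0$ and $\delta\ll t$,
Lemma~\ref{lemma:normalform} shows that the segments joining
\[\varphi,\quad \varphi+t\mu,\quad \tilde\psi+t\mu,\quad \tilde\psi\]
consist of forms with $\lambda\geq0$. This is the required homotopy.

Finally, let $\alpha$ be arbitrary. Since the cores are disjoint closed balls,
$\alpha$ has a representative $\beta$ that vanishes on all of them. For large $t$,
the form $t\varphi+\beta$ equals $t\varphi$ on the cores and is of type $\Gtwo$
elsewhere. It is regular, it has the same null leaves and homotopy class as
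$\varphi$, and its volume grows like $t^{7/3}$.
\end{proof}

Spheres of dimension seven and nilmanifolds are spin, so Theorem~\ref{thm:main}
applies to them. Since the null leaves are contained in balls, we can combine it
with Proposition~\ref{prop:obstruction}.

\begin{corollary}
\label{cor:final}
\begin{enumerate}
\item The sphere $S^7$, and every compact $7$-dimensional nilmanifold, carry an
exact multisymplectic $3$-form that defines a calibrated $\Gtwo$-structure outside
finitely many copies of $S^1\times S^2$.
\item On every compact spin $7$-manifold, and in every cohomology class, the space
of semi-calibrated forms contains a nonempty $C^3$-open subset in which no form
is calibrated.
\end{enumerate}
\end{corollary}

\begin{remark}
A torsion-free $\Gtwo$ form is a local maximum of the volume in its cohomology
class \cite{Hitchin}. Theorem~\ref{thm:main} shows that, even on the flat torus,
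the volume is unbounded on the smooth forms in this class that are of type
$\Gtwo$ almost everywhere.
\end{remark}

\begin{remark}
The exact forms of Theorem~\ref{thm:main} have no continuous symmetries, so they
cannot be found by an invariant ansatz. The argument is the one given in
\cite{ContiFernandez} for central vectors. If $\varphi=d\beta$ and
$\Lie_X\varphi=0$, then
$(X\hook\varphi)\wedge(X\hook\varphi)\wedge\varphi$ is exact. By
\eqref{eqn:bilinear} this $7$-form has a fixed sign, and on the dense set where
$\varphi$ is of type $\Gtwo$ it vanishes only at the zeroes of $X$. Hence $X=0$.
\end{remark}

\end{document}
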